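\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem*{Th1prime}{Theorem 1'}

\newcommand{\Ghat}{\widehat{G}}
\newcommand{\bom}{\mathcal{B}_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\card}{card}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gr\"ochenig, Kutyniok, and Seip
that extends Landau's necessary density conditions to locally compact
abelian groups. The theorem is obtained by integrating two elementary
projection inequalities. No Plancherel--P\'olya inequality, maximal
function, homogeneous approximation property, or F\o lner sequence is
used, and the spectrum may be any set of finite measure.
\end{abstract}

\title[A short proof of Landau's density conditions]{A short proof of
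Landau's density conditions \\ for LCA groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The density conditions of H.~Landau \cite{Lan67} are an
infinite-dimensional form of a dimension count: in a space of functions
of dimension $n$, one needs at least $n$ values to determine a function,
and one can prescribe at most $n$. This note shows that, on a locally
compact abelian (LCA) group, the only fact from Fourier analysis needed to
carry out such a count is Plancherel's theorem.

Let us recall the Euclidean case. For a bounded measurable set $\Omega$ in
$\R^d$, write $\bom$ for the space of $L^2$ functions with spectrum in
$\Omega$. Landau proved the following about a uniformly discrete set
$\Lambda$.
{\itshape
\begin{itemize}
\item[(S)] Sampling for $\bom$ forces the lower Beurling density of
$\Lambda$ to be at least $(2\pi)^{-d}|\Omega|$.
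\item[(I)] Interpolation for $\bom$ forces the upper Beurling density of
$\Lambda$ to be at most $(2\pi)^{-d}|\Omega|$.
\end{itemize}}
\noindent
K.~Gr\"ochenig, G.~Kutyniok, and K.~Seip \cite{GKS08} extended these
statements to LCA groups, in the form of a comparison between $\Lambda$
and a canonical lattice that holds on all compact sets at once. They
approximate $\Omega$ by small ``cubes'', build Fourier bases from
quasi-lattices and Hadamard matrices, and apply the method of
J.~Ramanathan and T.~Steger \cite{RS95,GR96}.

Our plan is to attach to each finite subset $F$ of $\Lambda$ a nonnegative
function whose integral is the dimension of a subspace of $\bom$. The
sampling or interpolation property bounds this function pointwise in terms
of translates of $|k|^2$, where $k$ is the reproducing kernel. Integrating
the bounds gives the theorem.

\medskip

The first of these two steps is known. It belongs to a method that goes
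back to M.~Kolountzakis and J.~Lagarias \cite{KL96} and A.~Iosevich and
M.~Kolountzakis \cite{IK06}, and that gave the simple proof of Landau's
theorem by S.~Nitzan and A.~Olevskii \cite{NO12}. The method was
simplified further, for Gabor systems, by A.~Ahn, W.~Clark, S.~Nitzan, and
J.~Sullivan \cite{ACNS18}, and it was extended to metric measure spaces
and amenable groups in \cite{FGHKR17,MR20,EV22,PV24}. A different
approach, through groupoids, is taken in \cite{ER22}. The simplest earlier
proof on groups that we know of, and the closest to ours, is that of
E.~Papageorgiou and J.~T.~van Velthoven \cite{PV24}, which follows
\cite{ACNS18}. Both inequalities of Lemma~\ref{proj} below appear there
for coherent frames and Riesz sequences. We prove them directly from the
definitions.

Our contribution is the second step. To reach the theorem of \cite{GKS08}
along the lines of \cite{PV24}, one needs three things beyond the
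projection inequalities.
\begin{itemize}
\item[(a)] One shows that a local maximal function of $k$ is square
integrable. This gives the Plancherel--P\'olya (upper frame) inequality
and a pointwise bound for the tails of sums over $\Lambda$. In other
proofs this bound appears as the homogeneous approximation property.
\item[(b)] One takes a strong F\o lner sequence and estimates the boundary
terms along it.
\item[(c)] One converts the resulting asymptotic densities into the
comparison relation of \cite{GKS08}; see \cite{RiS20,PRS22}.
\end{itemize}
We dispense with all three. We never bound a tail at a point, but only its
integral over a cell. After an interchange of sum and integral, of the
kind familiar from the study of tilings \cite{KL96}, this is controlled by
the tail of $\int|k|^2$. The error is then small on every cell, so we may
add up arbitrary collections of cells. There are no boundary terms and no
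limit to take. The proof also covers all spectra of finite measure, an
extension obtained in the Euclidean setting in \cite{NO12}.

\section{The density theorem for LCA groups}\label{sec:thm}

Let $G$ be an LCA group, written multiplicatively, with dual group $\Ghat$
and pairing $\langle\omega,x\rangle$. The Haar measures $\mu_G$ and
$\mu_{\Ghat}$ are matched so that the Fourier transform is unitary. Given
a measurable set $\Omega\subseteq\Ghat$ with
\[
 0<w:=\mu_{\Ghat}(\Omega)<\infty ,
\]
we let $\bom$ be the Hilbert space of those $f$ in $L^2(G)$ for which
$\widehat f$ vanishes almost everywhere off $\Omega$. Then $\widehat f$ is
integrable, and we identify $f$ with the continuous function
$\int_\Omega\widehat f(\omega)\langle\omega,x\rangle\,d\mu_{\Ghat}(\omega)$.

A set $\Lambda\subseteq G$ is \emph{uniformly discrete} if some nonempty
open set $U$ has pairwise disjoint translates $\lambda U$,
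$\lambda\in\Lambda$. We may take $U$ relatively compact. For any compact
set $Q$, a comparison of measures then gives
\begin{equation}\label{packing}
 N_Q:=\sup_{x\in G}\card(\Lambda\cap xQ)\le\frac{\mu_G(QU)}{\mu_G(U)}<\infty .
\end{equation}
We call $\Lambda$ a \emph{set of sampling} for $\bom$ if, for some
constant $C$,
\begin{equation}\label{samp}
 \|f\|_2^2\le C\sum_{\lambda\in\Lambda}|f(\lambda)|^2,\qquad f\in\bom ,
\end{equation}
where the sum is allowed to be infinite. We call it a \emph{set of
interpolation} for $\bom$ if every $a$ in $\ell^2(\Lambda)$ is the
restriction to $\Lambda$ of some $f$ in $\bom$. In that case exactly one
such $f$ is orthogonal to all functions in $\bom$ that vanish on
$\Lambda$. The resulting linear map $a\mapsto f$ has closed graph, because
point evaluations are continuous. So there is a constant $C$ for which we
can always solve
\begin{equation}\label{interp}
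 f|_\Lambda=a,\qquad \|f\|_2^2\le C\sum_{\lambda\in\Lambda}|a_\lambda|^2 .
\end{equation}

Following \cite{GKS08}, we say that two measures on $G$ satisfy
$\nu\preceq\tau$ if to each $\epsilon>0$ there corresponds a compact set
$K$ with
\[
 (1-\epsilon)\,\nu(L)\le\tau(KL)\qquad\text{for all compact }L\subseteq G .
\]
In this relation, $\alpha\Lambda$ stands for the measure
$L\mapsto\alpha\card(\Lambda\cap L)$.

The canonical lattice is defined when $\Ghat$ is compactly generated. Then
$\Ghat=\R^d\times\Z^m\times K_0$ with $K_0$ compact
\cite[Thm.~9.8]{HR63}, and $G=\R^d\times\T^m\times D_0$ with $D_0$
discrete. The lattice and its cell are
\[
 \Gamma_0=\Z^d\times\{e\}\times D_0,\qquad
 Q=[-\tfrac12,\tfrac12]^d\times\T^m\times\{e\}.
\]
As in \cite{GKS08}, the characters of $\R^d$ are $e^{i\xi\cdot x}$, and
$[-\pi,\pi]^d\times\{0\}\times K_0$ is given measure $1$. Then $\mu_G$ is
the product of Lebesgue measure, the probability Haar measure on $\T^m$,
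and counting measure. Thus the cells $\gamma Q$, $\gamma\in\Gamma_0$, have
measure $1$, cover $G$, and overlap only in null sets.

\begin{tm}\label{main}
Let $\Ghat$ be compactly generated, let $\Lambda\subseteq G$ be uniformly
discrete, and let $\Omega\subseteq\Ghat$ have finite positive measure.
\begin{itemize}
\item[(S)] We have $\mu_{\Ghat}(\Omega)\,\Gamma_0\preceq\Lambda$ whenever
$\Lambda$ is a set of sampling for $\bom$.
\item[(I)] We have $\Lambda\preceq\mu_{\Ghat}(\Omega)\,\Gamma_0$ whenever
$\Lambda$ is a set of interpolation for $\bom$.
\end{itemize}
\end{tm}

For relatively compact $\Omega$, this is Theorem~1 of \cite{GKS08}. The
uniform densities of that paper are
$\cD^-(\Lambda)=\sup\{\alpha:\alpha\Gamma_0\preceq\Lambda\}$ and
$\cD^+(\Lambda)=\inf\{\alpha:\Lambda\preceq\alpha\Gamma_0\}$, so the
following version is an immediate consequence.

\begin{Th1prime}
Under the same assumptions, $\cD^-(\Lambda)\ge\mu_{\Ghat}(\Omega)$ for a
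set of sampling and $\cD^+(\Lambda)\le\mu_{\Ghat}(\Omega)$ for a set of
interpolation.
\end{Th1prime}

The proof of Theorem~\ref{main} occupies Sections~\ref{sec:proj}
and~\ref{sec:proof}. In Section~\ref{sec:general} we remove the assumption
on $\Ghat$, and Section~\ref{sec:fin} contains three remarks.

\section{Projections of the reproducing kernel}\label{sec:proj}

In this section $G$ is any LCA group. Put
\[
 k(x)=\int_\Omega\langle\omega,x\rangle\,d\mu_{\Ghat}(\omega),\qquad
 k_x(y)=k(yx^{-1}),\qquad \varphi=|k|^2 .
\]
By Plancherel's theorem, $k_x$ belongs to $\bom$, $\|k_x\|_2^2=w$, and
$f(x)=(f,k_x)_{L^2}$ for $f$ in $\bom$. In particular, $\varphi$ is
integrable. Since $k(x^{-1})=\overline{k(x)}$, we have
$|k_x(\lambda)|^2=\varphi(\lambda^{-1}x)$.

Let $V$ be a finite-dimensional subspace of $\bom$, with orthogonal
projection $P$ and orthonormal basis $\{u_j\}$. The function
$\rho_V(x):=\|Pk_x\|_2^2=\sum_j|u_j(x)|^2$ is continuous and satisfies
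\begin{equation}\label{dim}
 0\le\rho_V\le w,\qquad \int_G\rho_V\,d\mu_G=\dim V .
\end{equation}

\begin{lemma}\label{proj}
Let $F$ be a finite subset of $\Lambda$.
\begin{itemize}
\item[(S)] If \eqref{samp} holds, there is a subspace $V$ with
$\dim V\le\card F$ and
\[
 \rho_V(x)\ge w-C\sum_{\lambda\in\Lambda\setminus F}\varphi(\lambda^{-1}x),
 \qquad x\in G .
\]
\item[(I)] If \eqref{interp} is always solvable, there is a subspace $V$
with $\dim V=\card F$ and
\[
 \rho_V(x)\le C\sum_{\lambda\in F}\varphi(\lambda^{-1}x),\qquad x\in G .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(S) By \eqref{samp}, $f|_\Lambda\mapsto f$ is a well-defined linear map of
norm at most $\sqrt C$ on the space of those restrictions that are square
summable. Extend it by continuity to the closure of this space and by zero
on the orthogonal complement. We get $R:\ell^2(\Lambda)\to\bom$ with
$\|R\|^2\le C$, and we set $V=R(\ell^2(F))$. Fix $x$. We may assume that
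$a=k_x|_\Lambda$ is square summable, since otherwise there is nothing to
prove. Then $k_x=Ra$ and $R(\chi_Fa)\in V$, so
\[
 w-\rho_V(x)=\|k_x-Pk_x\|_2^2\le\|Ra-R(\chi_Fa)\|_2^2
 \le C\sum_{\lambda\in\Lambda\setminus F}|k_x(\lambda)|^2 .
\]

(I) Restriction to $F$ maps $\bom$ onto $\ell^2(F)$. The orthogonal
complement $V$ of its kernel therefore has dimension $\card F$. Fix $x$,
and let $f$ solve \eqref{interp} with $a=k_x$ on $F$ and $a=0$ elsewhere.
Since $k_x-f$ vanishes on $F$, we have $Pk_x=Pf$, so
\[
 \rho_V(x)=\|Pf\|_2^2\le\|f\|_2^2\le C\sum_{\lambda\in F}|k_x(\lambda)|^2 .
 \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Given $\delta>0$, choose a compact set $K=K^{-1}$ with
$\int_{G\setminus K}\varphi\,d\mu_G\le\delta$. Let $L$ be any compact
subset of $G$.

Suppose first that $\Lambda$ is a set of sampling. Apply
Lemma~\ref{proj}(S) with $F=\Lambda\cap KQL$, and fix $x$ in $L$. A point
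$t$ lies in $\lambda^{-1}xQ$ exactly when $\lambda$ lies in $t^{-1}xQ$.
Hence the sets $\lambda^{-1}xQ$, $\lambda\in\Lambda\setminus F$, do not
meet $K$, and they cover no point more than $N_Q$ times.
Therefore\footnote{Termwise integration is legitimate even for uncountable
$\Lambda$. Indeed, $\varphi$ tends to zero at infinity and so vanishes off
a $\sigma$-compact set. By \eqref{packing}, all but countably many terms
vanish identically on $xQ$.}
\begin{equation}\label{cell}
\begin{split}
 \int_{xQ}\rho_V\,d\mu_G
 &\ge w\,\mu_G(Q)-C\sum_{\lambda\in\Lambda\setminus F}
      \int_{\lambda^{-1}xQ}\varphi\,d\mu_G\\
 &\ge w\,\mu_G(Q)-CN_Q\,\delta .
\end{split}
\end{equation}
We sum over $x$ in $\Gamma_0\cap L$ and use \eqref{dim} and $\mu_G(Q)=1$
to get
\[
 (w-CN_Q\,\delta)\card(\Gamma_0\cap L)\le\dim V\le\card(\Lambda\cap KQL).
\]
As $\delta$ is arbitrary and the compact set $KQ$ does not depend on $L$,
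this proves (S).

Suppose next that $\Lambda$ is a set of interpolation. Apply
Lemma~\ref{proj}(I) with $F=\Lambda\cap L$. We bound $\rho_V$ by $w$ on
$KL$, and by the lemma off $KL$. If $\lambda\in F$ and $x\notin KL$, then
$\lambda^{-1}x\notin K$, and so
\begin{equation}\label{upper}
 \card F=\int_G\rho_V\,d\mu_G\le w\,\mu_G(KL)+C\delta\card F .
\end{equation}
Since $Q=Q^{-1}$, the cells $\gamma Q$ with $\gamma$ in
$\Gamma_0\cap KQL$ cover $KL$. Hence
\[
 (1-C\delta)\card(\Lambda\cap L)\le w\card(\Gamma_0\cap KQL),
\]
which proves (I). \qed

\section{The case of a general LCA group}\label{sec:general}

The lattice entered only in the last step of each part. With Haar measure
in its place, we obtain Theorem~1$''$ of \cite{GKS08} for every LCA group,
including the $p$-adic numbers. Neither structure theory nor passage to a
quotient is needed.

\begin{tm}\label{general}
Let $G$ be any LCA group, let $\Lambda\subseteq G$ be uniformly discrete,
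and let $\Omega\subseteq\Ghat$ have finite positive measure.
\begin{itemize}
\item[(S)] We have $\mu_{\Ghat}(\Omega)\,\mu_G\preceq\Lambda$ whenever
$\Lambda$ is a set of sampling for $\bom$.
\item[(I)] We have $\Lambda\preceq\mu_{\Ghat}(\Omega)\,\mu_G$ whenever
$\Lambda$ is a set of interpolation for $\bom$.
\end{itemize}
\end{tm}

\begin{proof}
The derivations of \eqref{cell} and \eqref{upper} are valid in any $G$,
with $Q$ any compact neighborhood of $e$. Part (I) is \eqref{upper}. For
(S), integrate \eqref{cell} over $x$ in $L$. By Fubini's theorem,
\begin{align*}
 \big(w\,\mu_G(Q)-CN_Q\,\delta\big)\,\mu_G(L)
 &\le\int_Q\int_L\rho_V(xq)\,d\mu_G(x)\,d\mu_G(q)\\
 &\le\mu_G(Q)\card(\Lambda\cap KQL).
\end{align*}
It remains to divide by $\mu_G(Q)$ and take $\delta$ small.
\end{proof}

\section{Closing remarks}\label{sec:fin}

(\textbf{1}) The Plancherel--P\'olya inequality
$\sum_\lambda|f(\lambda)|^2\le C'\|f\|_2^2$ is not implicit in the proof,
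for it can fail under the hypotheses of Theorem~\ref{main}. Take $G=\R$
and $\Omega=\bigcup_{n\ge1}[2\pi n,\,2\pi(n+n^{-3/2})]$. This set has
finite measure and contains $[2\pi,4\pi]$, so $\Z$ is a set of
interpolation. The values of $k$ on $\Z$ are the Fourier coefficients of
the $2\pi$-periodization of $\chi_\Omega$. On $(0,2\pi)$ this
periodization equals $\lfloor(2\pi/\xi)^{2/3}\rfloor$, which is not square
integrable. Thus $\sum_{n\in\Z}|k(n)|^2=\infty$.

\medskip

(\textbf{2}) It is noted in \cite{GKS08} that the method used there loses
Landau's logarithmic error term. Lemma~\ref{proj} retains it. Let
$\Omega\subseteq\R$ be a finite union of bounded intervals, so that
$\varphi(t)=O((1+|t|)^{-2})$. Let $I$ be a compact interval, put
$F=\Lambda\cap I$, and let $s(x)$ be one plus the distance from $x$ to the
nearer endpoint of $I$. For $x$ in $I$, both
$\sum_{\lambda\in\Lambda\setminus F}\varphi(x-\lambda)$ and
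$\int_{\R\setminus I}\varphi(y-x)\,dy$ are $O(1/s(x))$. Moreover,
$\int_I dx/s(x)$ and $\sum_{\lambda\in F}1/s(\lambda)$ are
$O(\log(2+|I|))$. Integrating the bounds of the lemma over $I$ and over
$\R\setminus I$, respectively, and using \eqref{dim}, we get
\begin{align*}
 \card(\Lambda\cap I)&\ge w|I|-O(\log(2+|I|))&&\text{for a set of sampling,}\\
 \card(\Lambda\cap I)&\le w|I|+O(\log(2+|I|))&&\text{for a set of interpolation.}
\end{align*}

\medskip

(\textbf{3}) Uniform discreteness was used only through the finiteness of
$N_Q$. Part (S) of Theorems~\ref{main} and~\ref{general} therefore holds,
with the same proof, for finite unions of uniformly discrete sets. There
is no need to extract a uniformly discrete set of sampling first.

\end{document}
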